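\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Necessary and Sufficient Conditions for Positive Supersolutions of Nonlinear Biharmonic and Polyharmonic Equations in Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all continuous functions $f:(0,\infty)\to(0,\infty)$ for which
\[
-\Delta^m v\ge |x|^{-\sigma}f(v)
\]
has a classical positive solution in some exterior domain of $\R^n$, where $m,n\ge2$ and $\sigma\ne2m$. For $\sigma<2m$ the answer is an explicit integral test, which requires no monotonicity, convexity, or growth assumption on $f$ and extends to more general weights. When $m=2$ it contains the nonexistence theorems of Ghergu and Taliaferro and proves their two conjectures. When $\sigma=2m$, solvability depends on the size of $f$. In that case we find the threshold up to a dimensional factor for arbitrary $f$, and we find the best constants in the pointwise conditions. The proofs rest on a lower bound for $\int f(v)\,dx$ in terms of the integral of $f$ over the values which $v$ crosses.
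\end{abstract}

\section{Introduction}\label{sec1}
Ghergu and Taliaferro \cite{GT} obtained the following two theorems on the biharmonic inequality
\begin{equation}\label{bi}
-\Delta^2v\ge|x|^{-\sigma}f(v).
\end{equation}
Throughout the paper $f:(0,\infty)\to(0,\infty)$ is continuous, solutions are classical, and an exterior domain is the complement of a compact set.

\begin{thm}[{Ghergu and Taliaferro \cite[Theorem 1.5]{GT}}]\label{GT3}
If $n\ge3$, $\sigma<2$,
\begin{equation}\label{GTcond}
\liminf_{s\to0^+}\frac{f(s)}{s^{1+\frac{4-\sigma}{n-2}}}>0,\quad\text{and}\quad
\lim_{s\to\infty}s^{1-\sigma/2}f(s)=\infty,
\end{equation}
then no exterior domain of $\R^n$ carries a positive solution of \eqref{bi}.
\end{thm}

\begin{thm}[{Ghergu and Taliaferro \cite[Theorem 1.6]{GT}}]\label{GT2}
The same conclusion holds if $n=2$, $0\le\sigma<2$, and, for some integer $N\ge2$,
\[
\liminf_{s\to\infty}f(s)\Big(\frac{s}{\log s}\Big)^{1-\sigma/2}\prod_{i=2}^N\log_is>0,
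\]
where $\log_i$ is the $i$-fold iterated logarithm.
\end{thm}

For $\sigma=0$ they conjectured \cite[Remarks 3 and 5]{GT} that in each theorem the hypothesis at infinity can be weakened to
\begin{equation}\label{conj}
\liminf_{s\to\infty}sf(s)>0.
\end{equation}

We replace these pointwise hypotheses with conditions which are both necessary and sufficient, and we enlarge the range of $\sigma$.

\begin{thm}\label{thm3}
Let $n\ge3$ and $\sigma<4$. Then \eqref{bi} has a positive solution in some exterior domain of $\R^n$ if and only if
\[
\int_0^1\frac{f(s)}{s^{2+\frac{4-\sigma}{n-2}}}\,ds<\infty\qquad\text{or}\qquad
\int_1^\infty\frac{f(s)}{s^{\sigma/2}}\,ds<\infty.
\]
\end{thm}

\begin{thm}\label{thm2}
Let $\sigma<4$. Then \eqref{bi} has a positive solution in some exterior domain of $\R^2$ if and only if
\[
\int_2^\infty\frac{f(s)}{s^{\sigma/2}(\log s)^{1-\sigma/2}}\,ds<\infty.
\]
\end{thm}

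\begin{cor}
Both conjectures of \cite{GT} are true.
\end{cor}

\begin{proof}
Let $\sigma=0$. The first condition in \eqref{GTcond} makes the integral over $(0,1)$ in Theorem \ref{thm3} diverge. Condition \eqref{conj} makes both $\int_1^\infty f(s)\,ds$ and $\int_2^\infty f(s)(\log s)^{-1}ds$ diverge.
\end{proof}

\begin{rem}
Theorems \ref{GT3} and \ref{GT2} follow in the same way. The conjectured condition \eqref{conj} is itself not optimal. When $\sigma=0$, the integral at infinity diverges for $f(s)=1/(s\log s)$ if $n\ge3$, and for $f(s)=1/(s\log\log s)$ if $n=2$. It can also diverge when $f(s)\le e^{-s}$ outside a set of finite measure.
\end{rem}

The last example shows the main difficulty. The mass of $f$ may lie in very narrow peaks, so a bound on the size of $v$ gives no useful lower bound on $f(v)$. Jensen's inequality and the maximum principle, the usual ways of passing to radial solutions, are both unavailable. We show instead that $v$ cannot cross the peaks quickly. The sign conditions on $v$ and $\Delta^2v$ bound $v$ locally in $W^{2,1}$ by its mean, and this gives, on annuli $U\Subset V$,
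\[
\int_{s_1}^{s_2}f(s)\,ds\le C\int_Vv\,dx\int_Uf(v)\,dx
\]
whenever $\{v\le s_1\}$ and $\{v\ge s_2\}$ each occupy a fixed portion of $U$. We apply this on a sequence of annuli for which the intervals $[s_1,s_2]$ leave no gaps. The right-hand sides are then summed using only the linear differential inequality for the spherical mean of $v$.

The argument works for every order and for a large class of weights, so we consider
\begin{equation}\label{poly}
-\Delta^mv\ge K(|x|)f(v),
\end{equation}
where $m,n\ge2$ and $K:[1,\infty)\to(0,\infty)$ is continuous. Let
\[
\Gamma(r)=\begin{cases}r^{2m-2}&\text{if }n\ge3,\\ r^{2m-2}\log r&\text{if }n=2.\end{cases}
\]
Our main result is the following theorem.

\begin{thm}\label{main}
Suppose $r^\sigma K(r)$ is nondecreasing for some $\sigma<2m$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Inequality \eqref{poly} has a positive solution in some exterior domain of $\R^n$.
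\item[(ii)] The equation $-\Delta^mv=K(|x|)f(v)$ has a positive radial solution in some exterior domain of $\R^n$.
\item[(iii)] For some constant $c>0$, either
\begin{equation}\label{condinf}
\int_2^\infty rK(r)f(c\,\Gamma(r))\,dr<\infty,
\end{equation}
or $n\ge3$ and
\begin{equation}\label{condzero}
\int_2^\infty r^{n+2m-3}K(r)f(c\,r^{2-n})\,dr<\infty.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Theorems \ref{thm3} and \ref{thm2} are the case $m=2$, $K(r)=r^{-\sigma}$, after the substitutions $s=c\,\Gamma(r)$ and $s=c\,r^{2-n}$.
\end{rem}

\begin{rem}
If $K(r)=r^{-\sigma}$ with $\sigma>2m$, then \eqref{poly} has a positive solution in some exterior domain for every $f$. Indeed, $\Delta^m|x|^z=P(z)|x|^{z-2m}$, where
\begin{equation}\label{P}
P(z)=\prod_{i=0}^{m-1}(z-2i)(z+n-2-2i).
\end{equation}
If $0<\delta<\min\{1,\sigma-2m\}$ then $P(-\delta)\ne0$, so one of the functions $1\pm|x|^{-\delta}$ is a solution for large $|x|$.
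\end{rem}

The only power weight left is the one in
\begin{equation}\label{crit}
-\Delta^mv\ge|x|^{-2m}f(v).
\end{equation}
For this inequality the relevant quantity is
\[
L(f)=\begin{cases}
\displaystyle\min\Big\{\limsup_{s\to0^+}\int_s^{2s}\frac{f(\zeta)}{\zeta^2}\,d\zeta,\ \limsup_{s\to\infty}\int_s^{2s}\frac{f(\zeta)}{\zeta^2}\,d\zeta\Big\}&\text{if }n\ge3,\\[3ex]
\displaystyle\limsup_{s\to\infty}\,(\log s)\int_s^\infty\frac{f(\zeta)}{\zeta^2}\,d\zeta&\text{if }n=2.
\end{cases}
\]

\begin{thm}\label{thmcrit}
There are positive constants $c_1$ and $c_2$, depending only on $m$ and $n$, such that \eqref{crit} has a positive solution in some exterior domain if $L(f)<c_1$, and in no exterior domain if $L(f)>c_2$.
\end{thm}

Thus solvability of \eqref{crit} can change when $f$ is multiplied by a constant, and no convergence test like those in Theorem \ref{main} can decide it. For pointwise hypotheses of the type \eqref{GTcond} we can give the exact constants. Put
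\[
\Lambda_0=\max_{z\le0}(-P(z)),\qquad\Lambda_\infty=\max_{z\ge0}(-P(z)),\qquad
\Lambda=\big[2^{m-1}(m-1)(m-1)!\big]^2.
\]
When $m=2$ and $n\ge3$ we have $\Lambda_0=\Lambda_\infty=(n-2)^2$. When $m=2$ we have $\Lambda=4$.

\begin{thm}\label{thmsharp}
Inequality \eqref{crit} has no positive solution in any exterior domain if
\begin{gather*}
\liminf_{s\to0^+}\frac{f(s)}s>\Lambda_0\quad\text{and}\quad\liminf_{s\to\infty}\frac{f(s)}s>\Lambda_\infty\qquad(n\ge3),\\
\liminf_{s\to\infty}\frac{f(s)(\log s)^2}{s}>\Lambda\qquad(n=2).
\end{gather*}
It has one in some exterior domain if, for one of the quotients belonging to the given dimension, the upper limit is less than the corresponding constant.
\end{thm}

\begin{rem}
For irregular $f$ with $c_1\le L(f)\le c_2$ we do not decide whether \eqref{crit} is solvable. This is the only case left open for power weights.
\end{rem}

The results of \cite{GT} were modeled on those of Armstrong and Sirakov \cite{AS} for $-\Delta v\ge f(v)$, and were proved with the representation formula of \cite{GMT}. For the second order inequality, necessary and sufficient integral conditions were found by Alarc\'on, Garc\'ia-Meli\'an and Quaas \cite{AGQ}. Theorem \ref{main} is the higher order counterpart of their result. For $\Delta^2v\ge f(v)$, which has the opposite sign to \eqref{bi}, an integral criterion is given in \cite{BGQ} for nondecreasing $f$ and superharmonic $v$. Kon'kov and Shishkov \cite{KS} obtained a Dini type condition for higher order inequalities in all of $\R^n$ with convex nonlinearities. For power nonlinearities see also \cite{MP}.

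Several of our tools are adapted from classical ones. Lemma \ref{cross} combines the idea of De Giorgi's isoperimetric lemma \cite{DG} with the truncation estimate for equations with $L^1$ data \cite{BG}. The sign analysis in Lemma \ref{ode} is Kiguradze's, and Lemmas \ref{concave} and \ref{fix} follow standard lines of oscillation theory; see \cite{KC}. The form of $L(f)$ for $n=2$ is that of Hille's criterion \cite{Hi}.

\section{Preliminary results}\label{sec2}
We begin with two local estimates. Let $p=n/(n-1)$.

\begin{lem}\label{interior}
Let $U\Subset V$ be bounded open subsets of $\R^n$. If $u\in C^{2m}(\overline V)$, $u\ge0$, and $-\Delta^mu\ge0$, then
\[
\|u\|_{W^{2,1}(U)}+\|u\|_{L^p(U)}\le C\int_Vu\,dx,\qquad C=C(m,U,V).
\]
\end{lem}

\begin{proof}
Choose an open set $U'$ with $U\Subset U'\Subset V$, and a nonnegative $\eta\in C_0^\infty(V)$ with $\eta=1$ on $U'$. Then
\[
\int_{U'}|\Delta^mu|\le-\int\eta\,\Delta^mu=-\int u\,\Delta^m\eta\le C\int_Vu.
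\]
Let $\Phi$ be the fundamental solution of $\Delta^m$, a multiple of $|x|^{2m-n}$ or of $|x|^{2m-n}\log|x|$. Let $\chi\in C_0^\infty(\R^n)$ equal $1$ near the origin and have support in $\{|x|<\operatorname{dist}(U,\partial U')\}$. Then $\Delta^m(\chi\Phi)=\delta_0-\psi$, where $\psi$ is smooth and supported in $\operatorname{supp}\chi$. Hence
\[
u=(\chi\Phi)*\Delta^mu+\psi*u\quad\text{in }U.
\]
Since $m\ge2$, we have $\chi\Phi\in W^{2,1}(\R^n)\cap L^p(\R^n)$. The lemma follows from Young's inequality.
\end{proof}

\begin{lem}\label{cross}
In Lemma \ref{interior}, suppose also that $U$ is an annulus and $u>0$. Suppose $0<s_1<s_2$ and that the sets $U\cap\{u\le s_1\}$ and $U\cap\{u\ge s_2\}$ both have measure at least $\theta>0$. Then
\[
\int_{s_1}^{s_2}f(s)\,ds\le C\int_Vu\,dx\int_Uf(u)\,dx,\qquad C=C(m,U,V,\theta).
\]
\end{lem}

\begin{proof}
Let $h\not\equiv0$ be continuous and supported in $(s_1,s_2)$, with $0\le h\le f$. Put $F(s)=\int_0^sh$ and $I=F(s_2)$. Then $F(u)=0$ on one of the two sets and $F(u)=I$ on the other. Let $F_U$ be the mean of $F(u)$ over $U$. The Poincar\'e and Cauchy--Schwarz inequalities give
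\begin{equation}\label{poinc}
\theta I\le\int_U|F(u)-F_U|\le C\int_Uh(u)|\nabla u|
\le C\Big(\int_Uf(u)\Big)^{1/2}\Big(\int_Uh(u)|\nabla u|^2\Big)^{1/2}.
\end{equation}
Let $\eta\in C_0^\infty(V)$ be nonnegative with $\eta=1$ on $U$. We use $0\le F\le I$, and Lemma \ref{interior} on a neighborhood of $\operatorname{supp}\eta$, to get
\[
\int_Uh(u)|\nabla u|^2\le\int\eta\,\nabla F(u)\cdot\nabla u
=-\int F(u)(\eta\,\Delta u+\nabla\eta\cdot\nabla u)\le CI\int_Vu.
\]
With \eqref{poinc} this gives $I\le C\int_Vu\int_Uf(u)$. Now let $h$ increase to $f$ on $(s_1,s_2)$.
\end{proof}

The remaining lemmas concern functions of $t=\log|x|$. With $D=d/dt$ and $P$ as in \eqref{P},
\begin{equation}\label{euler}
\Delta^m\big(w(\log|x|)\big)=|x|^{-2m}(P(D)w)(\log|x|).
\end{equation}
Let $\lambda_1\le\dots\le\lambda_{2m}$ be the roots of $P$. They are integers of multiplicity at most two. The smallest and the largest are
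\[
a=2-n\qquad\text{and}\qquad b=2m-2.
\]
If $n\ge3$, both $a$ and $b$ are simple. If $n=2$, the roots are $0,2,\dots,b$, and each is double. Zero is always a root.

\begin{lem}\label{ode}
Suppose $w$ is $C^{2m}$, $w>0$, and $g:=-P(D)w>0$ for large $t$. Then the following hold for large $t$.
\begin{enumerate}
\item[(i)] If $Q$ is a monic divisor of $P$, then $Q(D)w(t)\ne0$ and
\[
\int_t^{t+2}g\le C(m,n)\int_{t-1}^{t+3}|Q(D)w|.
\]
\item[(ii)] $aw<w'<(b+1)w$.
\item[(iii)] If $n\ge3$, then $C_w^{-1}e^{at}\le w\le C_we^{bt}$. If $n=2$, then $C_w^{-1}e^{\lambda t}\le w\le C_wte^{\lambda t}$ for some root $\lambda$ of $P$. Here $C_w>0$ depends on $w$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(D-\lambda)z$ has no zeros for large $t$, then neither has $z$, because $e^{-\lambda t}z$ is strictly monotone. Repeated use of this observation shows that $Q(D)w\ne0$ for large $t$. For the estimate in (i), multiply $g=-(P/Q)(D)\,Q(D)w$ by a cutoff function which equals $1$ on $[t,t+2]$ and is supported in $(t-1,t+3)$, and integrate by parts.

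Let $w_0=w$ and $w_i=(D-\lambda_i)w_{i-1}$ for $1\le i\le2m$. Each $w_i$ has a constant sign for large $t$. If $1\le i<2m$ and $w_i$, $w_{i+1}$ have the same sign, then $w_{i-1}$ has that sign too. To see this, suppose for instance that both are positive. Then $e^{-\lambda_{i+1}t}w_i$ is positive and increasing. Since $\lambda_i\le\lambda_{i+1}$, the derivative $(e^{-\lambda_it}w_{i-1})'=e^{-\lambda_it}w_i$ is bounded below by a positive constant, and so $w_{i-1}>0$ for large $t$.

Let $\ell$ be the largest index such that $w_0,\dots,w_\ell$ are positive for large $t$. By the previous paragraph the signs of $w_\ell,\dots,w_{2m}$ alternate. Since $w_{2m}=-g<0$, the index $\ell$ is odd. In particular $w_1>0$, which is the first inequality in (ii).

Since $w_{\ell+1}<0<w_\ell$, we have $w_\ell=O(e^{\lambda_{\ell+1}t})$. Fix a large $t_0$ and use
\[
w_{i-1}(t)=e^{\lambda_i(t-t_0)}w_{i-1}(t_0)+\int_{t_0}^te^{\lambda_i(t-\xi)}w_i(\xi)\,d\xi
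\]
for $i=\ell,\dots,1$ in turn. All terms are positive, and we find for large $t$ that
\[
C_w^{-1}e^{\lambda_\ell t}\le w(t)\le
\begin{cases}C_we^{\lambda_{\ell+1}t}&\text{if }\lambda_\ell<\lambda_{\ell+1},\\
C_wte^{\lambda_{\ell+1}t}&\text{if }\lambda_\ell=\lambda_{\ell+1}.\end{cases}
\]
This proves (iii), because $b$ is simple when $n\ge3$, and $\lambda_\ell=\lambda_{\ell+1}$ for odd $\ell$ when $n=2$.

Finally, $z=w'-(b+1)w$ satisfies
\[
(D-\lambda_\ell)\cdots(D-\lambda_1)z=w_{\ell+1}-(b+1-\lambda_{\ell+1})w_\ell<0.
\]
So $z$ has no zeros for large $t$. It cannot be positive, since $w=O(te^{bt})$. This completes the proof of (ii).
\end{proof}

\begin{lem}\label{concave}
Suppose $y$ is $C^2$, $C^{-1}\le y\le Ct$, and $y''\ne0$ for $t\ge t_0>0$. Then, for $0<\kappa<1$,
\[
\int_{t_0}^\infty\Big(\frac ty\Big)^{1-\kappa}|y''|\,dt<\infty\qquad\text{and}\qquad
\limsup_{t\to\infty}\,t\int_t^\infty\frac{|y''|}{y}\le1.
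\]
\end{lem}

\begin{proof}
The monotone function $y'$ has a limit $\gamma$, and $0\le\gamma<\infty$ by the bounds on $y$. Hence $\int_{t_0}^\infty|y''|<\infty$.

\noindent\underline{Case I.} Suppose $\gamma>0$ or $y''>0$. If $\gamma>0$, then $t/y$ is bounded. If $\gamma=0$ and $y''>0$, then $y'<0$ and $\int_{t_0}^\infty(t-t_0)y''\,dt=\int_{t_0}^\infty|y'|\le y(t_0)$. Either way $\int_{t_0}^\infty(t/y)|y''|\,dt<\infty$. Since $t/y\ge1/C$, this implies both assertions.

\noindent\underline{Case II.} Suppose $\gamma=0$ and $y''<0$. Then $y'>0$ and $y\ge(t-t_0)y'$. For $t\ge2t_0$ the first integrand is therefore at most $2(y')^{\kappa-1}|y''|$, which is integrable. Also $\int_t^\infty|y''|/y\le y'(t)/y(t)\le1/(t-t_0)$.
\end{proof}

Our solutions come from the next lemma. Put
\[
k(t)=e^{2mt}K(e^t)\quad\text{for }t\ge0.
\]
Let $E$ be the solution of $P(D)E=0$ with $E(0)=\dots=E^{(2m-2)}(0)=0$ and $E^{(2m-1)}(0)=1$. We use kernels of the form
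\begin{equation}\label{G}
G(t,\xi)=\begin{cases}H(t,\xi)-E(t-\xi)&\text{if }\xi<t,\\ H(t,\xi)&\text{if }\xi\ge t,\end{cases}
\end{equation}
where $H$ is smooth and $P(\partial_t)H=0$. Since $m\ge2$, such a kernel is $C^2$. We write $G^*=|G|+|G_t|+|G_{tt}|$.

\begin{lem}\label{fix}
Let $T\ge1$, let $\varphi\in C^\infty[T,\infty)$ be positive, and let
\[
X=\{w\in C^1[T,\infty):|w-\varphi|+|w'-\varphi'|\le\varphi/4\}.
\]
Suppose that for some kernel \eqref{G}
\begin{equation}\label{small}
\int_T^\infty G^*(t,\xi)k(\xi)f(w(\xi))\,d\xi\le\frac{\varphi(t)}4\quad\text{for }t\ge T,\ w\in X,
\end{equation}
and that the integral converges uniformly for $w\in X$ and $t$ in bounded sets. Then some $w\in X\cap C^{2m}(T,\infty)$ satisfies $-P(D)w=-P(D)\varphi+kf(w)$.
\end{lem}

\begin{proof}
Give $C^1[T,\infty)$ the topology of $C^1$ convergence on bounded intervals. Then $X$ is closed and convex. By \eqref{small}, the operator
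\[
(Sw)(t)=\varphi(t)+\int_T^\infty G(t,\xi)k(\xi)f(w(\xi))\,d\xi
\]
maps $X$ into $X$. It is continuous by the uniform convergence. Its image is relatively compact, because \eqref{small} also bounds $(Sw)''$. By the Schauder--Tychonoff theorem $S$ has a fixed point $w$. By variation of constants, the integral taken over $(T,N)$ is a solution of $-P(D)z=kf(w)$ on $(T,N)$. Letting $N\to\infty$, we obtain the equation for $w$ in the sense of distributions. It holds classically because its right side is continuous.
\end{proof}

\section{Beginning of the Proofs of Theorems \ref{main}--\ref{thmsharp}}\label{sec3}
In all three theorems $k$ is nondecreasing, and for \eqref{crit} we have $k\equiv1$. Let $v$ be a positive solution of \eqref{poly} in an exterior domain. In this section $t$ and the integer $j$ are large, constants depend only on $m$ and $n$, and $Y\sim Z$ means that $Y/Z$ lies between two such positive constants.

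Let $w(t)$ be the mean of $v$ on the sphere $|x|=e^t$. By \eqref{euler},
\begin{equation}\label{avg}
g(t):=-P(D)w(t)\ge\frac{k(t)}{|\partial B_1|}\int_{|x|=1}f(v(e^tx))\,dS_x>0.
\end{equation}
Thus Lemma \ref{ode} applies. By part (i) with $Q(z)=z$, $w$ is eventually monotone. By part (ii), $w(t')\sim w(t)$ for $|t'-t|\le3$. Let
\[
u_t(x)=v(e^tx),\quad A=\{1<|x|<e\},\quad U=\{1<|x|<e^2\},\quad V=\{e^{-1}<|x|<e^3\}.
\]
Then $\int_Au_t\sim\int_Vu_t\sim w(t)$, and Lemma \ref{interior} gives $\int_Au_t^p\le Cw(t)^p$. Hence, for $M>1$, the set
\[
A_{t,M}=\{x\in A:w(t)/M\le u_t(x)\le Mw(t)\}
\]
satisfies
\begin{equation}\label{UI}
\int_{A\setminus A_{t,M}}u_t\,dx\le C(M^{-1}+M^{1-p})\,w(t).
\end{equation}
Choose $M_0=M_0(m,n)$ so that for $M=M_0$ the right side is at most $\frac12\int_Au_t$. Then
\begin{equation}\label{theta}
|A_{t,M_0}|\ge\theta\quad\text{for some }\theta=\theta(m,n)\in(0,|A|/2].
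\end{equation}
Also, by \eqref{avg} and Lemma \ref{ode}(i), for every monic divisor $Q$ of $P$,
\begin{equation}\label{mass}
k(t)\int_Uf(u_t)\,dx\le C\int_t^{t+2}g\le C\int_{t-1}^{t+3}|Q(D)w|.
\end{equation}

We claim that
\begin{equation}\label{limit}
w(t)\to0\quad\text{or}\quad w(t)\to\infty\qquad\text{as }t\to\infty.
\end{equation}
Otherwise $w$ converges monotonically to a positive number. The right side of \eqref{mass} with $Q(z)=z$ then tends to zero. But the left side is bounded away from zero, by \eqref{theta} and the positivity and continuity of $f$. This proves \eqref{limit}. When $n=2$, Lemma \ref{ode}(iii) excludes the first alternative.

Now define
\[
q_j=\max\{s>0:|A\cap\{u_j\ge s\}|\ge\theta\},
\]
and let $I_j$ be the closed interval with endpoints $q_j$ and $q_{j+1}$. By \eqref{theta} and Chebyshev's inequality, $q_j\sim w(j)$. Therefore
\begin{equation}\label{size}
s\sim w(t)\quad\text{for }s\in I_j,\ |t-j|\le3.
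\end{equation}
Consecutive intervals share an endpoint. So, for any large $j_0$, the intervals $I_j$, $j\ge j_0$, cover all small $s>0$ if $w\to0$, and all large $s$ if $w\to\infty$.

The sets $A\cap\{u_j\ge q_j\}$ and $A\cap\{u_j\le q_j\}$ have measure at least $\theta$. Since $u_{j+1}(x)=u_j(ex)$, so do the sets $eA\cap\{u_j\ge q_{j+1}\}$ and $eA\cap\{u_j\le q_{j+1}\}$. Both $A$ and $eA$ lie in $U$, and thus Lemma \ref{cross} gives
\[
\int_{I_j}f(s)\,ds\le Cw(j)\int_Uf(u_j)\,dx.
\]
Combining this with \eqref{mass} and \eqref{size}, we obtain our basic estimate: for every monic divisor $Q$ of $P$,
\begin{equation}\label{key}
k(j)\int_{I_j}\frac{f(s)}{s^2}\,ds\le C\int_{j-1}^{j+3}\frac{|Q(D)w|}{w}\,dt.
\end{equation}

\section{Completion of the Proof of Theorem \ref{main}}\label{sec4}
The hypothesis on $K$ persists when $\sigma$ is increased, so we may assume $\tau:=2m-\sigma\in(0,1)$. It then reads
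\begin{equation}\label{kgrow}
k(t')\le e^{\tau(t'-t)}k(t)\quad\text{for }0\le t'\le t.
\end{equation}
In the variable $t$, conditions \eqref{condinf} and \eqref{condzero} both take the form
\begin{equation}\label{condt}
\int_1^\infty e^{-\nu t}k(t)f(\varphi_0(t))\,dt<\infty.
\end{equation}
Here $\nu=b$ and $\varphi_0(t)=c\,\Gamma(e^t)$ for \eqref{condinf}, while $\nu=a$ and $\varphi_0(t)=ce^{at}$ for \eqref{condzero}. We denote the inverse function of $\varphi_0$ by $s\mapsto t_s$. In this section constants may depend on the data and on $v$. Clearly (ii) implies (i).

\begin{proof}[Proof that (i) implies (iii)]
We continue with the notation of Section \ref{sec3}.
\medskip

\noindent\underline{Case I.} Suppose $n\ge3$. Let $\nu=a$ if $w\to0$ and $\nu=b$ if $w\to\infty$, and put $y=e^{-\nu t}w$. By Lemma \ref{ode}(i) and (iii), $y^{1/\nu}$ is monotone and bounded for large $t$. For $s\in I_j$ and $|t-j|\le3$, \eqref{size} gives
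\[
e^{t_s-j}=\big(se^{-\nu j}/c\big)^{1/\nu}\le C(m,n)\,c^{-1/\nu}y(t)^{1/\nu}.
\]
Fix $c$ so that the right side is at most $1$ for large $t$. Then $1\le t_s\le j$ for large $j$, and \eqref{kgrow} gives $k(t_s)\le Cy(t)^{\tau/\nu}k(j)$. We apply \eqref{key} with $Q(z)=z-\nu$, for which $Q(D)w/w=y'/y$, and sum:
\[
\sum_{j\ge j_0}\int_{I_j}k(t_s)\frac{f(s)}{s^2}\,ds\le C\int_{j_0-1}^\infty y^{\tau/\nu-1}|y'|\,dt<\infty.
\]
The last integral is finite because $y^{\tau/\nu}$ is monotone and bounded. The intervals $I_j$ cover the values of $\varphi_0(t)$ for all large $t$. Hence the substitution $s=ce^{\nu t}$ yields \eqref{condt}.
\medskip

\noindent\underline{Case II.} Suppose $n=2$. Then $w\to\infty$, and we take $\nu=b$ and $\varphi_0(t)=cte^{bt}$. Let $\lambda\le b$ be the double root in Lemma \ref{ode}(iii), and put $y=e^{-\lambda t}w$. By Lemma \ref{ode}, $y$ satisfies the hypotheses of Lemma \ref{concave}.

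Since $w=O(te^{bt})$, we can fix $c$ so large that $1\le t_s\le j$ for $s\in I_j$ and large $j$. Then $e^{t_s-j}\le t_s/j$. For $|t-j|\le3$ it follows that
\[
e^{(b+1)(t_s-j)}\le\frac{t_se^{bt_s}}{je^{bj}}=\frac{s}{cje^{bj}}\le C\frac{y(t)}{t}.
\]
With $\kappa=\tau/(b+1)\in(0,1)$, \eqref{kgrow} now gives $t_sk(t_s)\le Ct(y(t)/t)^\kappa k(j)$. We apply \eqref{key} with $Q(z)=(z-\lambda)^2$, for which $Q(D)w/w=y''/y$. By Lemma \ref{concave},
\[
\sum_{j\ge j_0}\int_{I_j}t_sk(t_s)\frac{f(s)}{s^2}\,ds\le C\int_{j_0-1}^\infty\Big(\frac ty\Big)^{1-\kappa}|y''|\,dt<\infty.
\]
Under the substitution $s=cte^{bt}$ we have $t_ss^{-2}\,ds=c^{-1}(b+1/t)e^{-bt}\,dt$. So \eqref{condt} holds in this case too.
\end{proof}

\begin{proof}[Proof that (iii) implies (ii)]
Assume \eqref{condt}. We apply Lemma \ref{fix} with
\[
\varphi=2\varphi_0,\ \ H=0\quad\text{if }\nu=b;\qquad\quad
\varphi=\tfrac12\varphi_0,\ \ H(t,\xi)=E(t-\xi)\quad\text{if }\nu=a.
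\]
In both cases $P(D)\varphi=0$. The constants below do not depend on $T$.

For $t\ge0$, the functions $E,E',E''$ are $O(e^{bt})$ if $n\ge3$ and $O((1+t)e^{bt})$ if $n=2$. For $t\le0$ and $n\ge3$ they are $O(e^{at})$. Hence
\begin{equation}\label{Gbound}
G^*(t,\xi)\le C\varphi(t)e^{-\nu\xi}\quad\text{for }t,\xi\ge1.
\end{equation}
Let $w\in X$. Then $\frac32\varphi_0\le w\le\frac52\varphi_0$ if $\nu=b$, and $\frac38\varphi_0\le w\le\frac58\varphi_0$ if $\nu=a$. Moreover $w'$ has the sign of $\nu$, and $|w'|\ge\frac34\varphi$ because $|\nu|\ge1$. Thus $\xi^*:=\varphi_0^{-1}(w(\xi))$ satisfies
\[
\xi\le\xi^*\le\xi+C\qquad\text{and}\qquad d\xi^*/d\xi\ge1/C.
\]
Since $k$ is nondecreasing, a change of variables gives, for all $N\ge T$,
\[
\int_N^\infty e^{-\nu\xi}k(\xi)f(w(\xi))\,d\xi\le C\int_N^\infty e^{-\nu\xi}k(\xi)f(\varphi_0(\xi))\,d\xi.
\]
The right side is independent of $w$ and tends to zero as $N\to\infty$. Together with \eqref{Gbound}, this verifies the hypotheses of Lemma \ref{fix} for large $T$. We obtain a positive solution of $-P(D)w=kf(w)$. By \eqref{euler}, $v(x)=w(\log|x|)$ solves the equation in (ii) for $|x|>e^T$.
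\end{proof}

\section{Completion of the Proof of Theorem \ref{thmcrit}}\label{sec5}
Here $k\equiv1$, and constants depend only on $m$ and $n$.

\begin{proof}[Proof of the nonexistence part]
Suppose \eqref{crit} has a positive solution in an exterior domain. We use the notation of Section \ref{sec3} and show that $L(f)\le C$.

Let $n\ge3$. Take $s$ small if $w\to0$ and large if $w\to\infty$. If $I_j$ meets $[s,2s]$, then $s/C\le w\le Cs$ on $[j-1,j+3]$ by \eqref{size}. Sum \eqref{key} with $Q(z)=z$ over these $j$. Since $w$ is monotone,
\[
\int_s^{2s}\frac{f(\zeta)}{\zeta^2}\,d\zeta\le C\int_{\{t\ge j_0-1:\ s/C\le w(t)\le Cs\}}\frac{|w'|}{w}\,dt\le C.
\]

Let $n=2$, and put $y=e^{-\lambda t}w$ with $\lambda$ as in Lemma \ref{ode}(iii). If $s$ is large and $I_j$ meets $[s,\infty)$, then $j$ is large and $s\le Cw(j)\le e^{(b+1)(j-1)}$. Sum \eqref{key} with $Q(z)=(z-\lambda)^2$ over these $j$. By Lemma \ref{concave}, for large $s$,
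\[
\int_s^\infty\frac{f(\zeta)}{\zeta^2}\,d\zeta\le C\int_{(\log s)/(b+1)}^\infty\frac{|y''|}{y}\,dt\le\frac{C}{\log s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the existence part]
Suppose $L(f)<c_1$, with $c_1$ to be chosen. It suffices to verify the hypotheses of Lemma \ref{fix} for a function $\varphi$ with $-P(D)\varphi\ge0$ on $[T,\infty)$.
\medskip

\noindent\underline{Case I.} Suppose $n\ge3$. Let $\alpha=a+\frac12$ if $L(f)$ equals the upper limit at zero, and $\alpha=b-\frac12$ otherwise. Let $\varphi=e^{\alpha t}$. An odd number of the roots $\lambda_i$ exceed $\alpha$, so $-P(D)\varphi=-P(\alpha)\varphi>0$.

Let $E_+$ be the part of the exponential polynomial $E$ that belongs to the roots greater than $\alpha$, and take $H(t,\xi)=E_+(t-\xi)$. Every root is at distance at least $\frac12$ from $\alpha$. Therefore
\[
G^*(t,\xi)\le Ce^{\alpha(t-\xi)-|t-\xi|/4}.
\]
Since $|\alpha|\ge\frac12$, each $w\in X$ satisfies $w/5\le|w'|\le Cw$. So if $T$ is large, the substitution $\zeta=w(\xi)$ gives
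\[
\int_N^{N+1}\frac{f(w)}{w}\,d\xi\le Cc_1\quad\text{for }N\ge T,\ w\in X.
\]
Hence the integral in \eqref{small} converges uniformly as required, and it is at most $Cc_1\varphi(t)$. Thus \eqref{small} holds if $c_1$ is small.
\medskip

\noindent\underline{Case II.} Suppose $n=2$. Let $\varphi=t^{1/2}e^{bt}$. Since $b$ is a double root and $P''(b)>0$,
\begin{equation}\label{half}
-P(D)\varphi=\big(\tfrac18P''(b)+O(1/t)\big)t^{-2}\varphi>0\quad\text{for large }t.
\end{equation}
Let $e_0$ be the coefficient of $te^{bt}$ in $E$, and take $H(t,\xi)=e_0te^{b(t-\xi)}$. Then
\[
G^*(t,\xi)\le C\min\{t,\xi\}\,e^{b(t-\xi)}\quad\text{for }t,\xi\ge1.
\]
Each $w\in X$ satisfies $w'\ge w\ge e^t$. So if $T$ is large,
\[
\int_N^\infty\frac{f(w)}{w}\,d\xi\le\int_{e^N}^\infty\frac{f(\zeta)}{\zeta^2}\,d\zeta\le\frac{c_1}{N}\quad\text{for }N\ge T,\ w\in X.
\]
Split the integral in \eqref{small} at the points $2^iT$. We see that it converges uniformly as required, and that it is at most
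\[
Cc_1e^{bt}\sum_{i=0}^\infty\min\{t,2^iT\}(2^iT)^{-1/2}\le Cc_1t^{1/2}e^{bt}=Cc_1\varphi(t).
\]
Again \eqref{small} holds if $c_1$ is small.
\end{proof}

\section{Completion of the Proof of Theorem \ref{thmsharp}}\label{sec6}
When $n=2$ we have $\frac12P''(2i)=[2^{m-1}i!\,(m-1-i)!]^2$ for $0\le i\le m-1$. Hence
\begin{equation}\label{second}
0<P''(\lambda)\le P''(b)\ \text{ for every root }\lambda,\qquad\text{and}\qquad\Lambda=b^2P''(b)/8.
\end{equation}

\begin{proof}[Proof of the existence part]
If $n\ge3$, then $\Lambda_0$ and $\Lambda_\infty$ are positive, because $P(a+\frac12)<0$ and $P(b-\frac12)<0$. Since $P(0)=0$, each of these maxima is attained at some $z\ne0$. For the relevant $z$, the function $v=|x|^z$ is a solution for large $|x|$. If $n=2$, then $v=|x|^b(\log|x|)^{1/2}$ is a solution for large $|x|$, by \eqref{half} and \eqref{second}.
\end{proof}

\begin{proof}[Proof of the nonexistence part]
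Suppose a solution exists, and use the notation of Section \ref{sec3}. If $n\ge3$, put
\[
\rho(t)=t,\qquad\psi_z(t)=e^{-zt},\qquad
\Lambda_*=\begin{cases}\Lambda_0&\text{if }w\to0,\\ \Lambda_\infty&\text{if }w\to\infty.\end{cases}
\]
If $n=2$, take $\lambda$ from Lemma \ref{ode}(iii) and put
\[
\rho(t)=\log t,\qquad\psi_z(t)=t^{1-z}e^{-\lambda t},\qquad\Lambda_*=P''(b)/8.
\]
By the hypothesis on $f$ there is $\mu_1>\Lambda_*$ such that, for each fixed $M$ and all large $t$,
\[
f(u_t)\ge\mu_1\rho'(t)^2u_t\quad\text{on }A_{t,M}.
\]
For $n=2$ we have used $\log(Mw(t))\le(b+o(1))t$. Fix $\mu\in(\Lambda_*,\mu_1)$ and let $W(t)=\int_t^{t+1}w$. Integrating \eqref{avg} over $(t,t+1)$ and using \eqref{UI} with $M$ large, we get
\begin{equation}\label{linear}
P(D)W+\mu\rho'^2W\le0\quad\text{for large }t.
\end{equation}

Let $\alpha$ be the infimum of those $z$ for which $\int^\infty W\psi_z\rho'^2\,dt<\infty$. It is finite by Lemma \ref{ode}(iii). If $n\ge3$, then $\alpha\le0$ when $w\to0$ and $\alpha\ge0$ when $w\to\infty$. Put
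\[
\beta=P(\alpha)\quad\text{if }n\ge3,\qquad\beta=\tfrac12P''(\lambda)\alpha(\alpha-1)\quad\text{if }n=2.
\]
In both cases $\beta\ge-\Lambda_*$; for $n=2$ this follows from \eqref{second}. For $0<\vp<1$ and $N>0$ let
\[
\psi=\frac{\psi_\alpha}{\cosh(\vp(\rho-N))}.
\]
Every derivative of $1/\cosh$ is bounded by a multiple of $1/\cosh$. Hence, uniformly in $N$,
\[
P(-D)\psi=\big(\beta+O(\vp)+O(1/t)\big)\rho'^2\psi.
\]
We can therefore fix $\vp$, $\delta>0$, and $t_1$, all independent of $N$, so that for $t\ge t_1$ both \eqref{linear} and
\[
P(-D)\psi+\mu\rho'^2\psi\ge\delta\rho'^2\psi
\]
hold.

Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Multiply \eqref{linear} by $\psi(t)\,\eta(t-t_1)\,[1-\eta(\rho(t)-N')]$ and integrate by parts. The contribution of $\{N'<\rho<N'+1\}$ is bounded by a multiple of the integral of $W\psi\rho'^2$ over that set. (For $n=2$, note that $P(\lambda-D)$ contains only derivatives of order at least two.) This tends to zero as $N'\to\infty$, because $\psi\le2e^{\vp N}\psi_{\alpha+\vp}$. The contribution of $(t_1,t_1+1)$ is $O(e^{-\vp N})$. Consequently, for all large $N$,
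\[
\int_{\{N<\rho<N+1\}}W\psi_\alpha\rho'^2\,dt\le C\int_{t_1+1}^\infty W\psi\rho'^2\,dt\le Ce^{-\vp N},
\]
with $C$ independent of $N$. Multiplying by $e^{\vp N/2}$ and summing over integers $N$, we find that $\int^\infty W\psi_{\alpha-\vp/2}\,\rho'^2\,dt<\infty$. This contradicts the definition of $\alpha$.
\end{proof}

\end{document}
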